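# A one-page proof that fractional Brownian motion has no right local minimum at a stopping time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peyre proved that a stopping time is almost surely not a right local minimum of fractional Brownian motion. We give a one-page proof, valid for every Hurst parameter. It uses the covariance of the process, its Hölder continuity and the tail bound for a single Gaussian variable, and it conditions only at deterministic times. A short extension gives an iterated-logarithm bound at stopping times with the optimal constant.

## 1. Introduction

### Setting and statement

Let $(\mathcal F_t)_{t\in\mathbb R}$ be a filtration. Let $W$ be a two-sided Brownian motion such that $W_s-W_t$ is $\mathcal F_t$-measurable for $s\le t$ and independent of $\mathcal F_t$ for $s\ge t$. By successive conditioning, the whole process $(W_s-W_t)_{s\ge t}$ is then independent of $\mathcal F_t$. We may assume that every $\mathcal F_t$ contains the null sets.

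Fix $H\in(0,1)$ and put $\eta=H-\frac12$. The fractional Brownian motion driven by $W$ is the continuous version of

$$
Z_t=c\int_{\mathbb R}\big((t-s)_+^{\eta}-(-s)_+^{\eta}\big)\,dW_s ,
$$

where $x_+^\eta=0$ for $x\le0$, and $c>0$ is chosen so that $\operatorname{Var}Z_1=1$. We use two textbook facts [6, 7]:

* $Z$ is a centred Gaussian process with $\mathbb E(Z_t-Z_s)^2=|t-s|^{2H}$.
* Almost surely, $Z$ is locally Hölder continuous of every order less than $H$.

A time $t\in\mathbb R$ is a *right local minimum* of $Z$ if $Z_{t+h}\ge Z_t$ for all sufficiently small $h>0$. Of a *stopping time* $\tau$ we require only that $\{\tau<t\}\in\mathcal F_t$ for all $t$. Statements about $\tau$ refer to the event that it is finite.

**Theorem 1** (Peyre [8]). *For every $H\in(0,1)$ and every stopping time $\tau$, almost surely $\tau$ is not a right local minimum of $Z$.*

Applied to $Z$ and $-Z$, this gives the *two-way crossing* property, which Bender [2] introduced in his study of simple arbitrage. That property is also a key input for the existence of shadow prices in the fractional Black–Scholes model [3].

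### Previous work

Theorem 1 is the main theorem of Peyre's preprint [8]. The journal version [9] adds a bound of iterated-logarithm type. I know of no proof other than Peyre's. The detailed comparison below is with the text of [8].

Peyre splits the increments after $\tau$ into a drift, known at time $\tau$, and an independent noise. He proves a law of the iterated logarithm for the noise along any set of geometric scales of positive upper density. He then shows that there is no time at which the drift is large enough, on enough scales, to beat this noise.

### What is new

The contribution is the proof in Section 2. It keeps from [8] the splitting into drift and noise, the geometric scales and an exponentially fine time grid. Two observations replace the rest.

1. **Round $\tau$ up before conditioning**, as in the classical proof of the strong Markov property. At the rounded time it is already known whether $\tau$ was a right local minimum. It is therefore enough to find *one* scale at which a fall has conditional probability bounded below.
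2. **Add up the drifts.** If the drift is large at $n$ scales, then the sum of these drifts is large. This sum is a single Gaussian variable of variance $O(n)$.

| Ingredient of [8] | Replaced here by |
|---|---|
| Conditional law of the path after a stopping time (§2) | Conditioning at deterministic times |
| Iterated-logarithm law along thick sets (§3, App. B) | A Gaussian variable is unbounded below |
| Chaining estimates for the drift processes (§4, App. C) | Hölder continuity of $Z$ |
| Density bounds from determinants and inverses of nearly diagonal matrices (§5, App. D) | The variance of one sum |

The proof uses no result of [8] or [9]. Nor does it use a zero–one law, the strong Markov property or any law of the iterated logarithm.

Sections 3 and 4 are not needed for Theorem 1. They show that the simpler method loses nothing quantitatively. Put

$$
\sigma=\frac{c}{\sqrt{2H}},\qquad \psi(h)=h^H\sqrt{2\log\log(1/h)} .
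$$

**Theorem 2.** *For every stopping time $\tau$, almost surely*

$$
\liminf_{h\downarrow0}\frac{Z_{\tau+h}-Z_\tau}{\psi(h)}\le-\sigma .
$$

*There is an almost surely finite stopping time for which equality holds almost surely.*

A bound of this type is due to Peyre [9], and I claim no priority for the statement.

## 2. Proof of Theorem 1

For $t\in\mathbb R$ and $k\in\mathbb N$, let

$$
X_k(t)=2^{kH}\big(Z_{t+2^{-k}}-Z_t\big).
$$

For deterministic $t$, cutting the integral that defines this increment at $s=t$ gives

$$
X_k(t)=D_k(t)+Y_k(t),\qquad Y_k(t)=c\,2^{kH}\int_t^{t+2^{-k}}(t+2^{-k}-s)^\eta\,dW_s .
$$

These variables are centred and jointly Gaussian. The drifts $D_k(t)$ are $\mathcal F_t$-measurable. The noise $(Y_k(t))_k$ is independent of $\mathcal F_t$, and each $Y_k(t)$ has variance $\sigma^2>0$. We write $\Phi$ for the standard normal distribution function.

**Lemma.** *There is a constant $C=C(H)$ such that, for all $t\in\mathbb R$, $M>0$ and finite nonempty $J\subset\mathbb N$,*

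$$
\mathbb P\big(D_k(t)>M\text{ for all }k\in J\big)\le e^{-M^2|J|/(2C)} .
$$

*Proof.* Let $a=2^{-|j-k|}$. Since $(1-a)^{2H}\ge(1-a)^2\ge1-2a$,

$$
\mathbb E\,X_j(t)X_k(t)=\frac{1+a^{2H}-(1-a)^{2H}}{2a^H}\le a^H+a^{1-H}.
$$

Put $C=\sum_{i\in\mathbb Z}\big(2^{-H|i|}+2^{-(1-H)|i|}\big)<\infty$. As drift and noise are independent,

$$
\operatorname{Var}\sum_{k\in J}D_k(t)\le\operatorname{Var}\sum_{k\in J}X_k(t)\le C|J| .
$$

On the event in the lemma, the centred Gaussian variable $\sum_{k\in J}D_k(t)$ exceeds $M|J|$. The bound $\Phi(-x)\le e^{-x^2/2}$ for $x\ge0$ finishes the proof. ∎

**Step 1: a fall is possible after a deterministic time.** Let

$$
E_n(t)=\{X_k(t)<-1\text{ for some }k\text{ with }n<k\le2n\}.
$$

Put $M=\sqrt{6C}$ and $p=\Phi(-(M+1)/\sigma)>0$. By the lemma, outside an event of probability at most $e^{-3n}$, some $k\in(n,2n]$ has $D_k(t)\le M$. In that case

$$
\mathbb P(E_n(t)\mid\mathcal F_t)\ge\max_{n<k\le2n}\Phi\Big(\frac{-1-D_k(t)}{\sigma}\Big)\ge p .
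$$

Hence

$$
\mathbb P\big(B\cap E_n(t)\big)\ge p\,\big(\mathbb P(B)-e^{-3n}\big)\qquad\text{for all }B\in\mathcal F_t. \tag{1}
$$

**Step 2: round up the stopping time.** Fix $N\in\mathbb Z$. Let $A$ be the event that $\tau\in[N,N+1)$ and $\tau$ is a right local minimum. It suffices to show that $\mathbb P(A)=0$.

Let $\tau_n$ be the first point of $16^{-n}\mathbb Z$ *strictly* after $\tau$. On $A$, it is one of the $16^n$ grid points $t\in(N,N+1]$. For each of them,

$$
A\cap\{\tau_n=t\}\in\mathcal F_t .
$$

Indeed, this event says that $t-16^{-n}\le\tau<t$ and that, for some rational $q\in(\tau,t)$, we have $Z_s\ge Z_\tau$ for all rational $s\in(\tau,q)$. This involves only $\tau\wedge t$ and the increments of $Z$ before $t$.

Apply (1) to these events and sum over $t$:

$$
\mathbb P\big(A\cap E_n(\tau_n)\big)\ge p\,\big(\mathbb P(A)-16^ne^{-3n}\big). \tag{2}
$$

**Step 3: on $A$, the fall does not happen.** Almost surely on $A$, the following two statements hold for all large $n$.

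* By Hölder continuity of an order greater than $H/2$, we have $|Z_{\tau_n}-Z_\tau|\le(16^{-n})^{H/2}=2^{-2nH}$.
* Since $\tau$ is a right local minimum, $Z_{\tau_n+2^{-k}}\ge Z_\tau$ for all $k>n$.

Together they give

$$
X_k(\tau_n)\ge2^{kH}(Z_\tau-Z_{\tau_n})\ge-1\qquad(n<k\le2n),
$$

so $E_n(\tau_n)$ fails. By dominated convergence, the left side of (2) tends to $0$. Since $16<e^3$, the right side tends to $p\,\mathbb P(A)$. Therefore $\mathbb P(A)=0$. ∎

## 3. The iterated-logarithm bound

To prove the inequality in Theorem 2, we use the same lemma to find $n$ scales with small drift instead of one. The cutting of the noise and the union bound over sets of scales are as in [8].

Fix $\lambda\in(0,\sigma)$. For an integer $m\ge1$, put

$$
\alpha=\sigma(1-2^{-m})^H,\qquad\beta=\sqrt{\sigma^2-\alpha^2},\qquad\theta=(\lambda+2\beta)/\alpha .
$$

Choose $m$ so large that $\theta<1$. For $n\ge2$, let $I_n=\{mj:n<j\le3n\}$ and $\ell_n=\sqrt{2\log n}$. For now, $t$ is deterministic.

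**The noise.** Write $Y_k(t)=\zeta_k+\xi_k$, where $\zeta_k$ is the part of the integral over $[t,t+2^{-k-m}]$ and $\xi_k$ is the rest. Their variances are $\beta^2$ and $\alpha^2$ respectively. The $\xi_k$, $k\in I_n$, are independent, because they come from non-overlapping intervals.

If $Y_k(t)>-\lambda\ell_n$, then $\zeta_k>2\beta\ell_n$ or $\xi_k>-\theta\alpha\ell_n$. So for every deterministic $J\subset I_n$ with $|J|\ge n$,

$$
\mathbb P\big(Y_k(t)>-\lambda\ell_n\text{ for all }k\in J\big)\le2n\cdot n^{-4}+\big(1-\Phi(-\theta\ell_n)\big)^n=:\varepsilon_n. \tag{3}
$$

Since $\Phi(-\theta\ell_n)=n^{-\theta^2+o(1)}$ and $\theta<1$, we have $\varepsilon_n\to0$.

**The drift.** The random set $J_t=\{k\in I_n:D_k(t)\le M\}$ is $\mathcal F_t$-measurable. If $|J_t|<n$, then the drift exceeds $M$ throughout some $n$-element subset of $I_n$. By the lemma,

$$
\mathbb P(|J_t|<n)\le4^ne^{-M^2n/(2C)}\le2^{-7mn},
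$$

where we now choose $M=M(H,m)$ large enough for the last inequality.

Let

$$
G_n(t)=\{X_k(t)>M-\lambda\ell_n\text{ for all }k\in I_n\}.
$$

On this event, $Y_k(t)>-\lambda\ell_n$ for all $k\in J_t$. Conditioning on $\mathcal F_t$ and using (3) gives

$$
\mathbb P\big(B\cap G_n(t)\big)\le\varepsilon_n\mathbb P(B)+2^{-7mn}\qquad\text{for all }B\in\mathcal F_t. \tag{4}
$$

**Rounding.** Let $\tau_n$ be the first point of $2^{-6mn}\mathbb Z$ strictly after $\tau$. Fix $N\in\mathbb Z$, take $B=\{\tau_n=t\}$ in (4), and sum over the grid points $t\in(N,N+1]$:

$$
\mathbb P\big(\{N\le\tau<N+1\}\cap G_n(\tau_n)\big)\le\varepsilon_n+2^{-mn}\longrightarrow0 .
$$

By Fatou's lemma, and since $N$ is arbitrary, almost surely $G_n(\tau_n)$ fails for infinitely many $n$.

By Hölder continuity, almost surely for all large $n$ and all $k\in I_n$,

$$
|X_k(\tau_n)-X_k(\tau)|\le2\cdot2^{3mnH}(2^{-6mn})^{H/2}=2 .
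$$

So for infinitely many $n$, some $k\in I_n$ satisfies $X_k(\tau)\le M+2-\lambda\ell_n$. Uniformly in $k\in I_n$, we have $\log\log2^k=\log n+O(1)$. The lower limit in Theorem 2 is therefore at most $-\lambda$. Let $\lambda\uparrow\sigma$ along a sequence. ∎

## 4. The constant is optimal

This section alone uses the strong Markov property of $W$ and the following two classical results.

* **Slow points** (Kahane [5]; see also Davis [4]). For a Brownian motion $b$, almost surely there is $u\in[0,1]$ with $\limsup_{s\downarrow0}|b_{u+s}-b_u|/\sqrt s<\infty$.
* **Gaussian suprema** (a consequence of the Borell–TIS inequality [1, §2.1]). If $R$ is a continuous centred Gaussian process on $[0,1]$ with maximal variance $\sigma^2$, then $\mathbb P(\sup|R|>x)\le\exp\big(-(1+o(1))x^2/(2\sigma^2)\big)$ as $x\to\infty$.

**The stopping time.** Call $t$ *$L$-slow* if $|W_t-W_{t-s}|\le L\sqrt s$ for all $s\in[0,1]$. The $L$-slow times form a closed set. Apply Kahane's theorem to $b_u=W_1-W_{1-u}$. It shows that, for some fixed $L$, the interval $[0,1]$ contains an $L$-slow time with positive probability.

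The corresponding events for the intervals $[2j,2j+1]$ are independent and equally likely. Hence the first $L$-slow time $\tau\ge0$ is almost surely finite. It is a stopping time: for $t\ge0$, the event $\{\tau\le t\}$ says that $(W_s-W_t)_{-1\le s\le t}$ lies in a certain closed set of continuous paths.

**A pathwise decomposition.** Integration by parts gives $Z_{t+h}-Z_t=\Delta_t(h)+R_t(h)$, where

$$
\Delta_t(h)=c\eta\int_0^\infty\big(s^{\eta-1}-(s+h)^{\eta-1}\big)(W_t-W_{t-s})\,ds,
$$

$$
R_t(h)=c\,h^\eta(W_{t+h}-W_t)-c\eta\int_0^hs^{\eta-1}(W_{t+h}-W_{t+h-s})\,ds .
$$

The path of $W$ is locally Hölder of every order below $\frac12$, and is $O(|s|^{1/2+\varepsilon})$ at infinity for every $\varepsilon>0$. So both expressions are continuous in $(t,h)$. The identity therefore holds almost surely for all $t$ and $h>0$ at once, in particular at $t=\tau$.

**The drift is negligible.** In $\Delta_\tau(h)$, use slowness for $s\le1$ and the mean value theorem for $s>1$. As $h\downarrow0$,

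$$
|\Delta_\tau(h)|\le c|\eta|L\,h^H\int_0^\infty\big(u^{\eta-1}-(u+1)^{\eta-1}\big)\sqrt u\,du+O(h)=O(h^H).
$$

The integral is finite because its integrand is $O(u^{H-1})$ at $0$ and $O(u^{H-2})$ at infinity.

**The noise.** By the strong Markov property, $R_\tau$ has the law of $h\mapsto c\int_0^h(h-s)^\eta\,dW_s$. This is a continuous, centred, $H$-self-similar Gaussian process with variance $\sigma^2h^{2H}$. For $r\in(0,1)$, it follows that

$$
\mathbb P\Big(\sup_{h\le r^i}|R_\tau(h)|>r^{-1}\sigma\,r^{iH}\sqrt{2\log i}\Big)\le i^{-r^{-2}+o(1)},
$$

which is summable in $i$. By the Borel–Cantelli lemma, almost surely

$$
\limsup_{h\downarrow0}\frac{|R_\tau(h)|}{\psi(h)}\le\sigma r^{-1-H}.
$$

Let $r\uparrow1$ along a sequence. Since $\Delta_\tau(h)=o(\psi(h))$, the lower limit in Theorem 2 is at least $-\sigma$ for this $\tau$. By Section 3, it equals $-\sigma$. ∎
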